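\documentclass[nofootinbib,aps,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\IR}{\text{IR}}
\newcommand{\UV}{\text{UV}}

\begin{document}

\title{On the Necessary and Sufficient Condition for Decoupling in Vacuum Metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a decoupling theorem for the exponent of false vacuum decay. It holds for any number of light and heavy scalar fields with a local potential, and uses no ansatz for the bubble. Tunneling in which the fields stay below a value $f$ is insensitive to a heavy scale $M$ up to a power of $f/M$. As $M\to\infty$, the total exponent tends to $\min(B_\IR,B_\UV)$, where $B_\IR$ is the exponent of the low energy theory and $B_\UV$ is that of the full theory with the light scale set to zero. The total exponent therefore decouples if and only if $B_\UV\geq B_\IR$. We bound the corrections by explicit powers of the mass ratio. Applied to the models of Patel and Radov\v{c}i\'{c}, the theorem confirms their picture of partial decoupling but changes two of their conclusions: a heavy scalar need not decouple from the total exponent, and a heavy fermion fails to decouple even when the low energy potential is bounded below.
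\end{abstract}

\maketitle

\section{Introduction}

Branchina and collaborators \cite{Branchina} observed that operators suppressed by the Planck scale can change the lifetime of the electroweak vacuum enormously, in apparent conflict with the decoupling theorem \cite{AC}. The effect was confirmed in \cite{DiLuzio,Andreassen}, and it persists in a renormalizable completion \cite{BranchinaUV}. Patel and Radov\v{c}i\'{c} \cite{PR} proposed that decoupling should be expected only of partial amplitudes, for bubbles whose scale lies below that of the new physics. They supported this numerically with Gaussian bubbles in a $\phi^4$ theory. Their results also suggested that heavy scalars decouple from the total lifetime, and they traced the non-decoupling of heavy fermions to an unbounded low energy potential.

Later work gives one-sided information in general, and exact information in special cases. The pseudo-bounces of Espinosa \cite{Espinosa19} describe tunneling of a single field to a prescribed central value. Their action decreases along the family and bounds the true exponent from above \cite{Espinosa19,MV}. Sato and Takimoto \cite{ST} bounded the exponent from below using the most negative value of $V/|\Phi|^4$, and Busoni \emph{et al.} \cite{Busoni} found it exactly for purely quartic multi-field potentials. The limit of a large hierarchy has been worked out for particular single-field potentials \cite{MM,Espinosa20}. To our knowledge, this limit has not been determined for a general heavy sector.

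Below, we determine it. If $m$ is the light scale and $M$ the heavy one, we prove that the tunneling exponent obeys
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}B_M=\min(B_\IR,B_\UV)\,.
\end{equation}
Here $B_\IR$ is computed in the low energy theory. The number $B_\UV$ is computed in the full theory at $m=0$, and does not depend on $M$. The statement with error terms is (\ref{eq:main}), and its counterpart for partial exponents is (\ref{eq:partial}). We assume neither $O(4)$ symmetry nor the existence of a bounce.

Our results concern the leading semiclassical exponent in flat space at zero temperature, for an action with canonical kinetic terms and a local potential. Heavy scalars may be kept as classical fields, in which case no derivative expansion is made. Heavy loops enter through their full one-loop potential, as in \cite{Weinberg,PR}.

\section{Competing channels}

We first give a heuristic picture of (\ref{eq:limit}). It would be immediate if there were only two decay channels, a large bubble with fields of order $m$ and a small bubble with fields of order $M$. But bubbles exist at every intermediate scale, and a configuration may involve several scales at once. A small bubble might, for example, form more easily inside a large one.

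We will see that $1/B$ is proportional to the largest value of $-\int V$ attainable with a unit gradient integral, and that this value grows as the square of the gradient integral. Suppose that a large and a small bubble share the gradient integral in fractions $d$ and $1-d$. If they do not interact, together they attain at most
\begin{equation}
\frac{d^2}{B_\IR}+\frac{(1-d)^2}{B_\UV}\,,
\end{equation}
which is largest at $d=0$ or $d=1$. Spreading over scales is thus penalized. The main work, in Sec.~\ref{sec:scale}, is to prove that interactions between scales cannot make up for this penalty.

\section{Low energy theory}

Our low energy theory has any number of real fields $\phi$, with the potential
\begin{equation}
V_\IR=P(\phi)+Q(\phi)\,,\qquad P=m^2P_2+mP_3\,.
\end{equation}
Here $P_2$ is a positive definite quadratic form, and $P_3$ and $Q$ are arbitrary cubic and quartic forms. The metastable phase is at $\phi=0$. As examples we use the single-field potentials of \cite{PR},
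\begin{equation}\label{eq:toy}
V_\IR=\tfrac12m^2\phi^2-\eta_\phi\phi^3+\tfrac18\lambda_\phi\phi^4\,.
\end{equation}
The asymmetric double well has $\eta_\phi>0$ and $0<\lambda_\phi<4\eta_\phi^2/m^2$. The unbounded potential has $\eta_\phi=0$ and $\lambda_\phi<0$.

\section{Evaluation of Partial Tunneling Exponents}\label{sec:partial}

Let $\Phi$ collect all the fields, and write $\rho=|\Phi|$. Let $V$ be continuous, with $V(0)=0$ and $V\geq0$ near the origin. The energy of a static configuration is
\begin{equation}
E[\Phi]=\int d^3\mathbf{x}\,\big[\tfrac12|\nabla\Phi|^2+V(\Phi)\big]\,.
\end{equation}
A tunneling path is a continuous, piecewise smooth family $\Phi_s(\mathbf{x})$, $0\leq s\leq1$, supported in a bounded region. It starts at $\Phi_0=0$, has $E[\Phi_s]\geq0$ throughout, and ends at a nonzero configuration with $E=0$. Its WKB exponent \cite{BBW} is
\begin{equation}
J=\int_0^1ds\,\|\partial_s\Phi_s\|_{L^2}\sqrt{2E[\Phi_s]}\,.
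\end{equation}
We define the partial exponent by
\begin{equation}\label{eq:Bdef}
B(f)=2\inf\{J:\ \rho\leq f\text{ along the whole path}\}\,,
\end{equation}
so that $B(\infty)$ is the total exponent. The Gaussian paths of \cite{PR} with final central value $f$ obey this constraint. For one field, restricting the field value is the idea behind the pseudo-bounce \cite{Espinosa19}.

The constraint has to be placed on the whole path. Any two zero energy bubbles can be joined at no cost within the surface $E=0$, so the infimum of $J$ at a fixed final state does not depend on that state.\footnote{Place the bubbles far apart. Enlarge the first, switch on the second, enlarge the second, and switch off the first. This can be done with $\int V d^3\mathbf{x}<0$ throughout, and a unique dilation then brings each intermediate configuration to $E=0$.}

To evaluate (\ref{eq:Bdef}), we call a configuration on $\mathbb{R}^4$ admissible if it is Lipschitz, has compact support, and satisfies $\rho\leq f$. We set $\kappa=3/(32\pi^2)$ and
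\begin{gather}
D[\Phi]=\int d^4x\,|\partial\Phi|^2,\quad N_V[\Phi]=-\frac4\kappa\int d^4x\,V(\Phi)\,,\\
g[V;f]=\max\Big\{0,\ \sup_{\Phi\neq0}\frac{N_V[\Phi]}{D[\Phi]^2}\Big\}\,,\label{eq:g}
\end{gather}
with the supremum taken over admissible $\Phi$. The ratio is invariant under dilations of $x$, so we may normalize $D=1$. We claim that
\begin{equation}\label{eq:Bg}
B(f)=\frac{8\pi^2}{3\,g[V;f]}\,.
\end{equation}
For $f=\infty$, (\ref{eq:g}) is the reduced problem of Coleman, Glaser and Martin \cite{CGM}. When it has a solution, (\ref{eq:Bg}) is the action of Coleman's bounce \cite{Coleman}. We need (\ref{eq:Bg}) for all $f$ and without assuming a solution, so we derive it. Write $T=D/2$ and $I=\int V d^4x$. The right side of (\ref{eq:Bg}) is then the infimum of $T^2/(4|I|)$ over admissible $\Phi$ with $I<0$.

Given a path and a small $\epsilon>0$, introduce Euclidean time by
\[
dx_4=\frac{\|\partial_s\Phi_s\|+\epsilon}{\sqrt{2E+\epsilon}}\,ds\,,
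\]
and hold the field at $\Phi_1$ once the path has ended. Stop at any time and reflect about it. The result is admissible, and its action satisfies $T+I\leq2J+o(1)$ as $\epsilon\to0$. If we stop while the field is still small, then $I\geq0$ and $T+2I>0$. If we stop very late, then $T\to\infty$ at fixed action and $T+2I<0$. Hence $T+2I=0$ at some intermediate time, as in the crossing argument of \cite{JT}. At that time $T+I=T^2/(4|I|)$, which proves ``$\geq$'' in (\ref{eq:Bg}).

Conversely, take an admissible $\Phi$ with $I<0$. By mollification we may assume it is smooth. Let $k(x_4)$ and $v(x_4)$ be the gradient and potential energies of its time slices. Dilating space by $\sigma$ gives $E=\sigma k+\sigma^3v$. Choose $\sigma^{-2}$ to be the maximum of $-v/k$. This maximum is attained, because the slices with $v<0$ all reach a fixed field strength, so that $k>0$ on their closure. Every slice now has $E\geq0$, and one nonzero slice has $E=0$. Cutting there gives two tunneling paths. Let $T_4$ and $T_3$ be the temporal and spatial parts of $T$ before the dilation. The Cauchy--Schwarz inequality gives
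\begin{multline}
J_1+J_2\leq2\sqrt{T_4(\sigma^4T_3+\sigma^6I)}\\
\leq\frac{4\sqrt{T_4T_3^3}}{3\sqrt3\,|I|}\leq\frac{T^2}{4|I|}\,,
\end{multline}
where we maximized over $\sigma$ and used $T_4T_3^3\leq27T^4/256$. Taking the path with the smaller $J$ proves ``$\leq$''.

Our basic tool is the sharp Sobolev inequality \cite{Sobolev},
\begin{equation}\label{eq:sob}
\int\rho^4\leq\kappa\Big(\int|\partial\rho|^2\Big)^2\leq\kappa D^2\,.
\end{equation}
Equality holds for the Fubini profile $\rho\propto(1+r^2/R^2)^{-1}$ along a fixed direction in field space. It follows that
\begin{gather}
g[V;f]\leq\max\Big\{0,\ \sup_{\rho\leq f}\frac{-4V}{\rho^4}\Big\}\,,\label{eq:ST}\\
\big|g[V;f]-g[V';f]\big|\leq\sup_{\rho\leq f}\frac{4|V-V'|}{\rho^4}\,.\label{eq:lip}
\end{gather}
The first is the bound of \cite{ST} with the Sobolev constant. For potentials that are $O(\rho^4)$ at the origin, the Fubini profile may be used as a trial function, since it is the limit as $t\to0$ of the admissible profiles $(\rho-t)_+$. For a quartic potential this gives, for every $f$,
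\begin{equation}
g[Q;f]=g_Q\equiv\max\big\{0,\ -4\min_{|\phi|=1}Q\big\}\,,
\end{equation}
in agreement with \cite{Busoni}.

\section{Introducing New Physics}

We now write $\Phi=(\phi,\chi)$, where $\chi$ denotes any number of heavy scalars, possibly none. The full potential is
\begin{equation}
V_M(\Phi)=P(\phi)+M^4w(\Phi/M)\,.
\end{equation}
The fixed function $w$ is continuously differentiable everywhere and smooth near the origin, where
\begin{equation}\label{eq:w}
w=w_2(\chi)+w_3(\phi,\chi)+O(\rho^4)\,,\quad w_3(\phi,0)=0\,.
\end{equation}
Here $w_2$ is a positive definite quadratic form and $w_3$ is cubic. This covers every renormalizable scalar potential in which the couplings of the heavy fields scale with $M$ according to their dimension.

It also covers the one-loop potentials of \cite{PR}, renormalized so that the low energy constants are unchanged. Take a scalar $S$ of squared mass $M^2+\eta_P\phi+\lambda_P\phi^2$, with $\eta_P=aM$ and $a^2<4\lambda_P$, or a Dirac fermion of mass $M+y\phi$. Then
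\begin{align}
w_S&=\tfrac18\lambda_\phi\phi^4+\frac{[G(a\phi+\lambda_P\phi^2)]_{>4}}{64\pi^2}\,,\\
w_\psi&=\tfrac18\lambda_\phi\phi^4-\frac{F(y\phi)}{16\pi^2}\,,
\end{align}
where $[\,\cdot\,]_{>4}$ removes the Taylor polynomial through $\phi^4$, and
\begin{align}
G(u)&=(1+u)^2\ln(1+u)-u-\tfrac32u^2\,,\\
F(u)&=2(1+u)^4\ln|1+u|\nonumber\\
&\quad-2u-7u^2-\tfrac{26}3u^3-\tfrac{25}6u^4\,.\label{eq:F}
\end{align}
For $u>-1$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
G=\int_0^u\frac{(u-s)^2}{1+s}ds\,,\quad F=2\int_0^u\frac{(u-s)^4}{1+s}ds\,.
\end{equation}

We need two consequences of (\ref{eq:w}). Below, $C$ denotes positive constants that do not depend on $m$ or $M$.

The first is the matching onto the low energy theory. Near the origin $w$ is strictly convex in $\chi$, and $\partial_\chi w(\phi,0)=O(\phi^2)$. The implicit function theorem gives a smooth valley $\chi_*(\phi)=O(\phi^2)$ and a radius $\xi_0\leq1$ such that
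\begin{equation}\label{eq:valley}
w(\phi,\chi)\geq w(\phi,\chi_*(\phi))=Q(\phi)+O(|\phi|^{4+p})
\end{equation}
for $\rho\leq\xi_0$. This defines the quartic $Q$ in $V_\IR$, including its tree-level threshold correction. We take $p=2$ if the quintic term vanishes, and $p=1$ otherwise.

The second is a growth condition,
\begin{equation}\label{eq:growth}
\Phi\cdot\nabla V-V\geq-\tfrac34C_0\rho^4\,.
\end{equation}
For $V=w$ near the origin, the left side is $w_2+2w_3+O(\rho^4)$, with $|w_3|\leq C|\chi|\rho^2$. Completing the square in $\chi$ gives (\ref{eq:growth}), and continuity extends it to any ball of finite radius $\xi$. The same argument gives it on all of field space if $w$ is a polynomial of degree four, and likewise for $P$ and $Q$. The condition is invariant under $V\to M^4V(\Phi/M)$. Hence $V_M$ satisfies it for $\rho\leq\xi M$, with $C_0$ independent of $m$ and $M$.

To use (\ref{eq:growth}), set $\tilde V=V+C_0\rho^4/4$. Then $\tilde V(\theta\Phi)/\theta$ is nondecreasing in $\theta$ and vanishes as $\theta\to0$, so
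\begin{equation}\label{eq:star}
0\leq\tilde V(\theta\Phi)\leq\theta\,\tilde V(\Phi)\,,\qquad0\leq\theta\leq1\,.
\end{equation}
In particular $g\leq C_0$.

We can now show that \emph{the partial exponents decouple. For all $f\leq\xi_0M$,}
\begin{equation}\label{eq:partial}
\big|g[V_M;f]-g[V_\IR;f]\big|\leq C\,(f/M)^p\,.
\end{equation}
For an admissible $\Phi$, (\ref{eq:valley}) gives
\[
V_M(\Phi)\geq V_\IR(\phi)-C(f/M)^p|\phi|^4\,.
\]
Together with $D[\phi]\leq D[\Phi]$ and (\ref{eq:sob}), this bounds $g[V_M;f]$ from above as required.

For the other direction, choose $C_1$ so that $|\chi_*|^2\leq C_1|\phi|^4$ and $|\nabla\chi_*|^2\leq C_1|\phi|^2$. Lift an admissible $\phi$ to
\[
\Phi=\big(\theta\phi,\,M\chi_*(\theta\phi/M)\big)\,,\quad\theta^{-2}=1+C_1f^2/M^2\,.
\]
Then $\rho\leq f$ and $D[\Phi]\leq D[\phi]$. By (\ref{eq:valley}) and (\ref{eq:star}),
\[
V_M(\Phi)\leq V_\IR(\phi)+C(f/M)^p|\phi|^4\,.
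\]
Using (\ref{eq:sob}) again completes the proof of (\ref{eq:partial}).

For the loop potentials, (\ref{eq:lip}) and (\ref{eq:taylor}) make the bound explicit. The right side of (\ref{eq:partial}) may be replaced by
\begin{equation}
\frac{\lambda_P^3f^2}{48\pi^2M^2}\qquad\text{or}\qquad\frac{|y|^5f}{10\pi^2(M-|y|f)}\,.
\end{equation}
The first applies to the scalar with $a=0$, and the second to the fermion with $|y|f<M$.

The proof of (\ref{eq:partial}) also works for $P=0$. Since $g[w;\xi]$ is nondecreasing in $\xi$ and bounded on any ball where (\ref{eq:growth}) holds, it gives
\begin{equation}\label{eq:UVQ}
g_Q\leq g[w;\xi]\leq g_Q+C\xi^p\,.
\end{equation}

\section{Scale of the dominant bubble}\label{sec:scale}

The bound (\ref{eq:partial}) says nothing once $f$ is of order $M$. To go further, we show that any nearly optimal configuration is concentrated around a single field scale $\tau$. For a level $t>0$, define
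\begin{equation}
\mu(t)=\int(\rho^4-t^4)_+\,,\qquad\nu(t)=\int\min(\rho,t)\,\rho^3\,.
\end{equation}

\emph{Let $V$ satisfy (\ref{eq:star}) for $\rho\leq f\leq\infty$, and let $g\equiv g[V;f]\geq g_0>0$. There are constants $K$ and $\delta_0$, depending only on $C_0$ and $g_0$, with the following property. If $0<\delta\leq\delta_0$ and $\Phi$ is admissible with $D=1$ and $N_V\geq g-\delta$, then for some $\tau>0$}
\begin{gather}
g[V;\min(f,K\tau)]\geq g-\delta\,,\label{eq:top}\\
\nu(t)\leq K\,(t/\tau+\delta)\quad\text{for all }t>0\,.\label{eq:bottom}
\end{gather}
Thus fields much larger than $\tau$ are not needed, and fields much smaller than $\tau$ contribute little.

To prove this, we split $\Phi$ at level $t$ into
\begin{equation}
\Phi_<=\min(1,t/\rho)\,\Phi\,,\qquad\Phi_>=\Phi-\Phi_<\,.
\end{equation}
Both parts are admissible, with moduli $\rho_<=\min(\rho,t)$ and $\rho_>=(\rho-t)_+$. Writing $\Phi=\rho\hat n$, we have $|\partial\Phi|^2=|\partial\rho|^2+\rho^2|\partial\hat n|^2$. Since $\rho_<^2+\rho_>^2\leq\rho^2$, the gradient integrals of the parts satisfy
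\begin{equation}\label{eq:Dsum}
D_<+D_>\leq1\,.
\end{equation}
By (\ref{eq:star}), $\tilde V(\Phi)\geq\tilde V(\Phi_<)+\tilde V(\Phi_>)$, and both terms on the right are nonnegative. We may keep both or drop either one. Each part obeys $N_V\leq gD^2$, and $\rho^4-\rho_>^4\leq4\rho_<\rho^3$. With $b=C_0/\kappa$, we obtain
\begin{align}
g-\delta&\leq g\,(D_<^2+D_>^2)+4b\,t\int_{\rho>t}\rho^3\,,\label{eq:s1}\\
g-\delta&\leq N_V[\Phi_<]+b\,\mu(t)\,,\label{eq:s2}\\
g-\delta&\leq g\,D_>^2+4b\,\nu(t)\,.\label{eq:s3}
\end{align}
We take $\delta_0\leq g_0/2$, so that $g_0/(2b)\leq\int\rho^4\leq\kappa$. The argument uses a small number $\zeta<g_0/(2b)$. The conditions on it below involve only $C_0$ and $g_0$, and $\delta_0$ is chosen after $\zeta$.

\subsection{Locating the scale}

This step is a quantitative form of the exclusion of dichotomy in the concentration-compactness method \cite{Lions}. The integral $\int\rho_<^4$ increases continuously with $t$ from $0$ to $\int\rho^4$, and $\int\rho_>^4$ decreases from $\int\rho^4$ to $0$. Choose $\tau$ so that the first equals $\zeta$ at $t=\tau$. Choose $\tau'$ so that the second equals $\zeta$ at $t=\tau'$.

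Suppose that $\tau'>\tau$. For $t$ between them, (\ref{eq:sob}) gives $D_<D_>\geq\zeta/\kappa$. By (\ref{eq:Dsum}), $D_<^2+D_>^2\leq1-2D_<D_>$. If $\delta_0\leq g_0\zeta/\kappa$, then (\ref{eq:s1}) implies
\begin{equation}
4b\,t\int_{\rho>t}\rho^3\geq\frac{g_0\zeta}{\kappa}\,.
\end{equation}
The integral of the left side against $dt/t$ over all $t>0$ is $4b\int\rho^4\leq4b\kappa$. In every case, therefore,
\begin{equation}\label{eq:ratio}
\tau'\leq\tau\exp\frac{4b\kappa^2}{g_0\zeta}\,.
\end{equation}

\subsection{Large fields}

We use the level iteration of De Giorgi \cite{DeGiorgi}. By (\ref{eq:ratio}), to prove (\ref{eq:top}) it suffices to find one level $t\in[2\tau',4\tau']$ at which $N_V[\Phi_<]\geq(g-\delta)D_<^2$.

Suppose there is none. Then (\ref{eq:s2}) and $1-D_<^2\geq D_>$ give $D_>\leq2b\mu(t)/g_0$ throughout this interval. For $s>t$, we have $\rho\leq s(\rho-t)/(s-t)$ wherever $\rho>s$. Hence
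\begin{equation}\label{eq:DG}
\Big(\frac{s-t}{s}\Big)^4\mu(s)\leq\int(\rho-t)_+^4\leq\frac{4\kappa b^2}{g_0^2}\mu(t)^2\,.
\end{equation}
Put $t_n=(4-2^{1-n})\tau'$ and $\mu_n=\mu(t_n)$ for $n\geq0$. Then
\[
\mu_{n+1}\leq A\,16^n\mu_n^2\,,\qquad A=1024\,\kappa b^2/g_0^2\,.
\]
The first inequality in (\ref{eq:DG}) holds at any level, and at $t=\tau'$ it gives $\mu_0\leq16\zeta$. If $256A\zeta\leq1$, induction gives $\mu_n\leq16^{-n}\mu_0$, and so $\mu(4\tau')=0$. This means that $\Phi_<=\Phi$ at $t=4\tau'$. That level then has the required property, which is a contradiction.

\subsection{Small fields}

From (\ref{eq:s3}) and $1-D_>^2\geq D_<$, we have $g_0D_<\leq\delta+4b\nu(t)$. By (\ref{eq:sob}), there is a constant $A'$, depending only on $C_0$ and $g_0$, such that
\begin{equation}
-\frac{d}{ds}\frac{\nu(s)}{s}=\frac1{s^2}\int_{\rho<s}\rho^4\leq A'\Big(\frac{\nu(s)+\delta}{s}\Big)^2
\end{equation}
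for almost every $s$. H\"older's inequality gives $\nu(\tau)\leq\zeta^{1/4}\kappa^{3/4}$. We require both this number and $\delta_0$ to be at most $1/(4A')$.

Fix $t$ with $4A'\delta\tau\leq t\leq\tau$, and consider the Lipschitz function $q(s)=\nu(s)/s+\delta/t$ on $[t,\tau]$. It satisfies $-q'\leq A'q^2$ and $q(\tau)\leq1/(2A'\tau)$. Integrating $(1/q)'\leq A'$ gives $1/q(t)\geq A'\tau$, and therefore
\begin{equation}
\nu(t)\leq\frac{t}{A'\tau}\,.
\end{equation}
For $t<4A'\delta\tau$, monotonicity of $\nu$ now gives $\nu(t)\leq4\delta$. For $t>\tau$, we have $\nu(t)\leq\kappa\leq\kappa t/\tau$. This proves (\ref{eq:bottom}).

\section{The total exponent}

We now allow the fields to reach the heavy scale. Fix $0<\xi\leq\infty$. If $\xi=\infty$, assume that $w$ satisfies (\ref{eq:growth}) everywhere, as any renormalizable scalar potential of the form (\ref{eq:w}) does. Define
\begin{equation}
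\begin{gathered}
g_M=g[V_M;\xi M]\,,\qquad g_\IR=g[V_\IR;\infty]\,,\\
g_\UV=g[w;\xi]=g[M^4w(\Phi/M);\xi M]\,.
\end{gathered}
\end{equation}
The exponents $B_M$, $B_\IR$ and $B_\UV$ are $8\pi^2/3$ divided by these numbers. Set $\varepsilon=m/M$ and $\alpha=p/(p+1)$. Our main result is that, \emph{as $\varepsilon\to0$,}
\begin{equation}\label{eq:main}
g_M=\begin{cases}
g_\IR+O(\varepsilon^p)&\text{if }g_\IR>g_\UV\,,\\
g_\UV+O(\varepsilon)&\text{if }g_\IR<g_\UV\,,\\
g_\IR+O(\varepsilon^\alpha)&\text{if }g_\IR=g_\UV\,.
\end{cases}
\end{equation}
\emph{In the first case $g_M=g[V_M;Cm]$ exactly for small $\varepsilon$, so fields above a fixed multiple of the light scale play no part.} The constants depend on $P_2$, $P_3$, $w$ and $\xi$.

We begin by estimating the effect of $P$. Since $P_2$ is positive definite, both $P\geq-Cm\rho^3$ and $P\geq-C\rho^4$ hold. Let $U$ stand for either $Q$ or $M^4w(\Phi/M)$. Then
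\begin{equation}\label{eq:P1}
N_{P+U}[\Phi]\leq N_U[\Phi]+C\nu(m)\,.
\end{equation}
For a bound in the other direction, split $\Phi$ at $t=m$. By (\ref{eq:star}), $N_U[\Phi_>]\geq N_U[\Phi]-4b\nu(m)$. The function $P(\phi_>)$ vanishes where $\rho\leq m$, and its modulus is at most $Cm\rho^3$ elsewhere. If $D[\Phi]=1$ and $\rho\leq f$, then $D_>\leq1$, and so
\begin{equation}\label{eq:P2}
g[P+U;f]\geq N_U[\Phi]-C\nu(m)\,.
\end{equation}

\subsection{Lower bounds on $g_M$}

First take a Fubini profile with central value $\tau$ and $D=1$, along the direction that minimizes $Q$ on the unit sphere. Its part $\Phi_>$ is admissible, so (\ref{eq:P2}) applies. Since $\nu(m)\leq m\int\rho^3=3\kappa m/\tau$, we find $g[V_\IR;\tau]\geq g_Q-Cm/\tau$. In particular $g_\IR\geq g_Q$. Choosing $\tau=M\varepsilon^{1/(p+1)}$ and using (\ref{eq:partial}) gives
\begin{equation}\label{eq:L1}
g_M\geq g_Q-C\varepsilon^\alpha\,.
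\end{equation}

Next suppose $g_\IR>g_Q$, and apply Sec.~\ref{sec:scale} to $V_\IR$. By (\ref{eq:P1}) and (\ref{eq:bottom}), $g_\IR-\delta\leq g_Q+C(m/\tau+\delta)$. This forces $\tau\leq Cm$ for all small $\delta$. Letting $\delta\to0$ in (\ref{eq:top}) gives $g[V_\IR;Cm]=g_\IR$, and then (\ref{eq:partial}) gives
\begin{equation}\label{eq:L2}
g_M\geq g_\IR-C\varepsilon^p\,.
\end{equation}

Finally suppose $g_\UV>g_Q$, and apply Sec.~\ref{sec:scale} to $M^4w(\Phi/M)$ with $f=\xi M$. By (\ref{eq:top}) and (\ref{eq:UVQ}), $g_\UV-\delta\leq g_Q+C(\tau/M)^p$. This forces $\tau\geq M/C$ for all small $\delta$. Inserting (\ref{eq:bottom}) in (\ref{eq:P2}) and letting $\delta\to0$ gives
\begin{equation}\label{eq:L3}
g_M\geq g_\UV-C\varepsilon\,.
\end{equation}

Both $g_\IR$ and $g_\UV$ are at least $g_Q$, and $\alpha<1\leq p$. Hence (\ref{eq:L1})--(\ref{eq:L3}) supply the lower bound in each line of (\ref{eq:main}).

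\subsection{Upper bounds on $g_M$}

Let $\bar g=\max(g_\IR,g_\UV)$, and suppose first that $\bar g>0$. For small $\varepsilon$ the lower bounds give $g_M\geq\bar g/2$. We may therefore apply Sec.~\ref{sec:scale} to $V_M$ itself, with constants independent of $\varepsilon$. We obtain two bounds involving the same $\tau$,
\begin{align}
g_M-\delta&\leq g_\IR+C(\tau/M)^p\,,\label{eq:U1}\\
g_M-\delta&\leq g_\UV+C(m/\tau+\delta)\,.\label{eq:U2}
\end{align}
The first follows from (\ref{eq:top}) and (\ref{eq:partial}) if $K\tau\leq\xi_0M$, and from $g_M\leq C_0$ otherwise. The second follows from (\ref{eq:bottom}) and (\ref{eq:P1}).

Whatever the value of $\tau$, at least one of $(\tau/M)^p$ and $m/\tau$ is at most $\varepsilon^\alpha$. Letting $\delta\to0$ gives $g_M\leq\bar g+C\varepsilon^\alpha$, which proves the third line of (\ref{eq:main}).

If $g_\IR>g_\UV$, then (\ref{eq:L2}) and (\ref{eq:U2}) force $\tau\leq Cm$ for small $\varepsilon$ and $\delta$. Now (\ref{eq:U1}) proves the first line, and (\ref{eq:top}) gives $g_M=g[V_M;Cm]$. If $g_\IR<g_\UV$, then (\ref{eq:L3}) and (\ref{eq:U1}) force $\tau\geq M/C$, and (\ref{eq:U2}) proves the second line.

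It remains to treat $\bar g=0$. In that case $V_\IR\geq0$, and $w\geq0$ for $\rho\leq\xi$, because a wide plateau at a point of negative potential would have $N>0$. For $\rho\leq M\varepsilon^{1/(p+1)}$ we use (\ref{eq:valley}), and for larger $\rho$ we use $V_M\geq P\geq-Cm\rho^3$. Both give $V_M\geq-C\varepsilon^\alpha\rho^4$, and (\ref{eq:ST}) completes the proof of (\ref{eq:main}).

\subsection{The condition for decoupling}

Taking $\xi=\infty$ in (\ref{eq:main}) gives (\ref{eq:limit}). \emph{The heavy sector decouples from the total exponent if and only if $B_\UV\geq B_\IR$.}

For finite $\xi$, the same result tells us where decoupling stops. The function $g_\UV(\xi)$ is nondecreasing. The partial exponent $B(\xi M)$ therefore tends to $B_\IR$ until $g_\UV(\xi)$ exceeds $g_\IR$, and tends to a strictly smaller value beyond that point. If $g_\UV(\xi)$ grows without bound, as it will for the fermion, then (\ref{eq:growth}) fails at infinity. Even so, (\ref{eq:limit}) holds with $B_\UV=0$, because $B(\infty)\leq B(\xi M)$ for every finite $\xi$.

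\section{Asymmetric double well potential}

For the double well, $V_\IR$ takes negative values, and (\ref{eq:ST}) gives
\begin{equation}\label{eq:dw}
0<g_\IR\leq\frac{2\eta_\phi^2}{m^2}-\frac{\lambda_\phi}{2}\,.
\end{equation}
The parameters of \cite{PR} are $\eta_\phi=m/4$ and $\lambda_\phi=0.01$, for which $g_\IR\leq0.12$ and $B_\IR>219$.

Consider first the scalar loop with $a=0$. For $u\geq0$ the function $G$ is nonnegative and convex, with $G(0)=0$. Hence $w_S$ is nonnegative and satisfies (\ref{eq:growth}) everywhere. Thus $g_\UV=0$ and $p=2$, and the total exponent is $B_\IR+O(m^2/M^2)$. If instead $\eta_P$ is held at a fixed nonzero value, then $a=O(\varepsilon)$ and $w_S$ changes by at most $C|a|\phi^4$. By (\ref{eq:lip}) the limit is unchanged. This proves the scalar decoupling seen numerically in \cite{PR}.

The conclusion can fail when $\eta_P$ scales with $M$. Keeping $S$ as a classical field $\chi$, the tree-level potential of the same model has
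\begin{multline}
w=\tfrac12\chi^2+\tfrac12a\phi\chi^2+\tfrac18\lambda_\phi\phi^4\\
+\tfrac18\lambda_S\chi^4+\tfrac12\lambda_P\phi^2\chi^2\,.
\end{multline}
We take all couplings positive. The potential is then bounded below, and the heavy field is stable on its own. Moreover $\chi_*=0$, so the tree-level effective theory is (\ref{eq:toy}) to all orders in $1/M$. Nevertheless, the trilinear term can produce a deep minimum at large fields, as it does in supersymmetric models \cite{KLS}.

To bound its effect, we use the trial function
\[
(\phi,\chi)=\frac{e^{-r^2}}{\sqrt3\,z}\,\big(-1,\sqrt2\big)\,,
\]
which is a limit of admissible ones. It has $D=\pi^2/z^2$. Using $\int e^{-nr^2}d^4x=\pi^2/n^2$, we find
\begin{equation}
\frac{N_w}{D^2}=\frac{128}{3}\Big(\frac{az}{27\sqrt3}-\frac{z^2}{12}\Big)-\frac{\lambda_\phi+4\lambda_S+8\lambda_P}{27}\,.
\end{equation}
The best choice is $z=2a/(9\sqrt3)$, which gives
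\begin{equation}
g_\UV(\infty)\geq\frac{128\,a^2}{2187}-\frac{\lambda_\phi+4\lambda_S+8\lambda_P}{27}\,.
\end{equation}
Decoupling fails whenever this exceeds the right side of (\ref{eq:dw}). For $a=2$ and $\lambda_S=\lambda_P=0.1$, the total exponent tends to a value below $140$, although $B_\IR>219$. This is not a strong coupling effect, since the comparison is unchanged when $a^2$, $\eta_\phi^2$ and all quartic couplings are reduced by a common factor.

We turn to the fermion. For $u>0$, (\ref{eq:taylor}) gives
\[
\frac{F(u)}{2u^4}=\int_0^1\frac{(1-s)^4\,u\,ds}{1+us}\,.
\]
Using $u/(1+us)\leq1/s$ and $\int_0^1[1-(1-s)^4]\,ds/s=25/12$, we obtain
\begin{equation}\label{eq:Fbounds}
\ln u-\frac{25}{12}\leq\frac{F(u)}{2u^4}\leq\ln(1+|u|)\,.
\end{equation}
The upper bound also holds for negative $u$. For $-1<u<0$ we have $F<0$. For $u\leq-1$, the polynomial in (\ref{eq:F}) contributes $2s^3-7s^2+\frac{26}3s-\frac{25}6$ to $F/u^4$, where $s=1/|u|$. This increases with $s$ and equals $-\frac12$ at $s=1$, while the logarithmic term is at most $2\ln(1+|u|)$.

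We insert the upper bound of (\ref{eq:Fbounds}) in (\ref{eq:ST}). For a lower bound we use a Fubini profile of central value $\xi$ with $y\phi>0$. On this profile the average of $\ln(|\phi|/\xi)$ with weight $\phi^4$ is $-5/6$. The results are
\begin{align}
g_\UV(\xi)&\leq\Big[\frac{y^4}{2\pi^2}\ln(1+|y|\xi)-\frac{\lambda_\phi}2\Big]_+\,,\\
g_\UV(\xi)&\geq\frac{y^4}{2\pi^2}\Big(\ln(|y|\xi)-\frac{35}{12}\Big)-\frac{\lambda_\phi}2\,.
\end{align}
For every $y\neq0$, decoupling therefore stops at a finite threshold $f=\xi_cM$, with
\begin{equation}
\begin{gathered}
e^L-1\leq|y|\,\xi_c\leq e^{L+35/12}\,,\\
L=\frac{2\pi^2}{y^4}\Big(g_\IR+\frac{\lambda_\phi}2\Big)\,.
\end{gathered}
\end{equation}
For the value $y=0.8$ used in \cite{PR}, (\ref{eq:dw}) gives $L<6.03$ and $\xi_c<10^4$.

Ref.~\cite{PR} concluded that the fermion leaves the total rate of the double well unaffected. We find that the minimum of the exponent at low fields is only a local one. The limit $B_\UV=0$ at $\xi=\infty$ does involve arbitrarily large logarithms, but the failure of decoupling does not. If $\lambda_\phi$ and $\eta_\phi^2/m^2$ scale as $y^4$, which is the counting appropriate to \cite{Weinberg}, then $L$ stays fixed as $y\to0$. The threshold then lies where $y^2\ln(1+|y|\xi)$ is small.

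\section{Unbounded Potential}

For the unbounded potential $P\geq0$, so $g_\IR=g_Q=|\lambda_\phi|/2$. With the normalization (\ref{eq:toy}), this means $B_\IR=16\pi^2/(3|\lambda_\phi|)$. By (\ref{eq:UVQ}) the first line of (\ref{eq:main}) cannot occur, and decoupling requires the equality $g_\UV=g_Q$.

The scalar loop with $a=0$ meets this condition, because $w_S\geq Q$. It decouples, with an error at most of order $(m/M)^{2/3}$. We do not claim that this power is optimal. When the potential is truncated at $\phi^6$, the error is of order $m/M$ up to a logarithm \cite{MM,Espinosa20}.

On the other hand, any quintic term destroys the equality. Suppose that the valley potential in (\ref{eq:valley}) is $Q+c_5\phi^5+O(\phi^6)$. Take a Fubini profile of small central value $z$ with $c_5\phi<0$, and place any heavy fields on the valley. They change $D$ only by a relative amount $O(z^2)$. The average of $|\phi|$ with weight $\phi^4$ is $z/2$, so
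\begin{equation}
\frac{N_w}{D^2}=g_Q+2|c_5|\,z+O(z^2)\,.
\end{equation}
If $c_5\neq0$, then $g_\UV(\xi)>g_\IR$ for every $\xi>0$. The two loop potentials have
\begin{align}
c_5^\psi&=-\frac{y^5}{40\pi^2}\,,\\
c_5^S&=\frac{a}{64\pi^2}\Big[\Big(\lambda_P-\frac{a^2}6\Big)^2+\frac{a^4}{180}\Big]\,.
\end{align}
The fermion thus fails to decouple for every $y\neq0$. The scalar fails to decouple for every fixed $a\neq0$ with $a^2<4\lambda_P$, even though its squared mass is positive at all field values.

Since $\xi$ may be arbitrarily small, this failure already occurs at field values where the expansion in $1/M$ is reliable. The sensitivity to higher dimensional operators found in \cite{Branchina,Andreassen} therefore does not rest on using the effective theory at its cutoff. Its full size is set by $B_\UV$, which does depend on the complete potential.

\section{Discussion and Summary}

In this paper, we determined when heavy fields decouple from the exponent of vacuum decay. Partial exponents with fields bounded by $f$ decouple as a power of $f/M$, with all bubble shapes allowed. The total exponent tends to the smaller of $B_\IR$ and $B_\UV$, because a nearly optimal configuration cannot spread over widely separated field scales. When $B_\IR<B_\UV$, the correction is suppressed by the power of $m/M$ expected from the leading irrelevant operator. When $B_\UV<B_\IR$, no increase of $M$ restores the low energy result. Heavy scalars can produce either outcome, so the spin of the heavy particle does not decide the matter.

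We have not treated gravity or the derivative terms generated by loops, which enter the rate beyond leading order \cite{Andreassen}. We have also not resummed logarithms. The result of Sec.~\ref{sec:scale} applies to a renormalization group improved potential on any range where (\ref{eq:star}) holds, but (\ref{eq:main}) assumes a fixed low energy quartic.

Finally, the rate includes a prefactor, which on dimensional grounds is of order $m^4$ for the low energy channel and $M^4$ for the high energy one. At a finite hierarchy, one should therefore expect the low energy channel to dominate the rate only if $B_\UV-B_\IR$ exceeds roughly $4\ln(M/m)$. This last estimate is not part of what we have proved.

\begin{thebibliography}{99}

\bibitem{Branchina} V.~Branchina and E.~Messina, Phys. Rev. Lett. \textbf{111}, 241801 (2013); V.~Branchina, E.~Messina and M.~Sher, Phys. Rev. D \textbf{91}, 013003 (2015).

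\bibitem{AC} T.~Appelquist and J.~Carazzone, Phys. Rev. D \textbf{11}, 2856 (1975).

\bibitem{DiLuzio} L.~Di Luzio, G.~Isidori and G.~Ridolfi, Phys. Lett. B \textbf{753}, 150 (2016).

\bibitem{Andreassen} A.~Andreassen, D.~Farhi, W.~Frost and M.~D.~Schwartz, ``Precision decay rate calculations in quantum field theory,'' arXiv:1604.06090.

\bibitem{BranchinaUV} V.~Branchina and E.~Messina, ``Stability and UV completion of the Standard Model,'' arXiv:1507.08812.

\bibitem{PR} H.~H.~Patel and B.~Radov\v{c}i\'{c}, ``On the Decoupling Theorem for Vacuum Metastability,'' arXiv:1704.00775.

\bibitem{Espinosa19} J.~R.~Espinosa, ``Tunneling Without Bounce,'' arXiv:1908.01730.

\bibitem{MV} M.~Mirbabayi and G.~Villadoro, ``An infrared bound on the ultraviolet bounce,'' arXiv:2506.09842.

\bibitem{ST} R.~Sato and M.~Takimoto, ``Absolute Lower Bound on the Bounce Action,'' arXiv:1707.01099.

\bibitem{Busoni} G.~Busoni, F.~Goertz, N.~Krishnan and R.~Wielian, ``Large-Field Vacuum Decay in General Multi-Scalar Theories,'' arXiv:2608.00216.

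\bibitem{MM} V.~Moroz and C.~B.~Muratov, ``Asymptotic properties of ground states of scalar field equations with a vanishing parameter,'' arXiv:1202.3426.

\bibitem{Espinosa20} J.~R.~Espinosa, ``Vacuum Decay in the Standard Model: Analytical Results with Running and Gravity,'' arXiv:2003.06219.

\bibitem{Weinberg} E.~J.~Weinberg, Phys. Rev. D \textbf{47}, 4614 (1993).

\bibitem{BBW} T.~Banks, C.~M.~Bender and T.~T.~Wu, Phys. Rev. D \textbf{8}, 3346 (1973).

\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun. Math. Phys. \textbf{58}, 211 (1978).

\bibitem{Coleman} S.~Coleman, Phys. Rev. D \textbf{15}, 2929 (1977).

\bibitem{JT} L.~Jeanjean and K.~Tanaka, Proc. Amer. Math. Soc. \textbf{131}, 2399 (2003).

\bibitem{Sobolev} T.~Aubin, J. Differential Geom. \textbf{11}, 573 (1976); G.~Talenti, Ann. Mat. Pura Appl. \textbf{110}, 353 (1976).

\bibitem{Lions} P.-L.~Lions, Rev. Mat. Iberoamericana \textbf{1}, no.~1, 145 (1985).

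\bibitem{DeGiorgi} E.~De Giorgi, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3}, 25 (1957).

\bibitem{KLS} A.~Kusenko, P.~Langacker and G.~Segr\`e, Phys. Rev. D \textbf{54}, 5824 (1996).

\end{thebibliography}

\end{document}
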